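\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hfilter}{H_{\textup{filter}}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{A Short Proof That Fingerprint Filters Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic filter answers membership queries about a changing set of at most $n$ keys, with no false negatives and with false-positive rate $\eps$. Kuszmaul, Liang, and Zhou proved that, for $\eps=o(1)$, such a filter needs
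\[
  n\log\eps^{-1}+n\log e-o(n)
\]
bits of space, which matches the cost of storing fingerprints. We give a short, self-contained proof of their theorem under the same hypotheses. The proof runs the filter as a queue, stops it at a random time, and applies the chain rule for entropy. Its only combinatorial step is a count within an interval of time during which a key is accepted. The same argument gives $n\log\eps^{-1}+(1-\eps)n\log e-o(n)$ bits for every $\eps\in(0,1)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \defn{filter} is a compressed representation of a set $S$ of at most $n$ keys from a universe $U$. It must accept every key of $S$, and it may accept any other given key with probability at most $\eps$. A \defn{dynamic filter} keeps these guarantees while keys are inserted into and deleted from $S$.

The standard construction is the \defn{fingerprint filter}, which goes back to Carter et al.~\cite{CFG78}. It hashes each key to one of $\lceil n/\eps\rceil$ values and stores the multiset of the hashes of $S$. If running time is ignored, this takes\footnote{Logarithms are in base $2$, and asymptotic notation refers to $n\to\infty$.}
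\begin{equation}
\label{eq:upper}
  \left\lceil\log\binom{\lceil n/\eps\rceil+n}{n}\right\rceil
  \le n\log\eps^{-1}+(1+\eps)n\log e+O(1)
\end{equation}
bits. For time-efficient implementations, see \cite{PPR05,BFK22,BHK26}.

Matching lower bounds took much longer to find. Carter et al.~\cite{CFG78} showed that roughly $n\log\eps^{-1}$ bits are needed even when $S$ never changes. Lovett and Porat~\cite{LP13} showed that updates cost $\Omega(n)$ further bits when $\eps$ is a constant, and Kuszmaul and Walzer~\cite{KW24} extended this to $\eps=o(1)$, where their additional term is about $0.35n$. Kuszmaul, Liang, and Zhou~\cite{KLZ25} then determined the linear term exactly.

\begin{theorem}[\cite{KLZ25}]
\label{thm:main}
Let $\eps=o(1)$ and $|U|=\omega(n\eps^{-1})$. A dynamic filter over $U$ with capacity $n$ and false-positive rate $\eps$ that supports $\omega(n)$ insertions and deletions needs at least $n\log\eps^{-1}+n\log e-o(n)$ bits of space.
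\end{theorem}

Their proof, the only one we know of, has three stages. The first treats filters that are history independent and monotone, using a two-phase communication protocol whose switching point is found by induction and Karamata's inequality. The second removes history independence by grouping the keys into batches and hiding them in a random ``obfuscating tree'' of updates. The third removes monotonicity by replacing accepted sets with ``reconstructible sets'', defined relative to a random partition of the universe.

In this paper, we prove Theorem~\ref{thm:main} in a single stage that uses none of these devices. We delete keys in the order of their insertion, and we stop the filter at a random time. Every true key is then accepted for at least $n$ consecutive steps. A filter that accepts only about $\eps|U|$ keys at a time cannot start many intervals of this length per step, and this observation alone yields the term $n\log e$.

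The proof gives an explicit inequality for every $\eps$ (Proposition~\ref{prop:explicit}). If the assumption $\eps=o(1)$ is dropped from Theorem~\ref{thm:main}, we still obtain
\begin{equation}
\label{eq:all-eps}
  n\log\eps^{-1}+(1-\eps)n\log e-o(n)
\end{equation}
bits, which should be compared with \eqref{eq:upper}. At $\eps=1/256$, for instance, the linear term exceeds $1.437n$. For fixed $\eps$, Chen, Shen, and Yu~\cite{CSY26} recently proved a bound of the form $n\log\eps^{-1}+a_\eps n-o(n)$, with $a_\eps>0$ defined by a variational problem. Their argument uses only $O(n)$ updates, whereas ours uses $\omega(n)$.

We owe the outer framework to \cite{KLZ25}. As there, Alice sends Bob a filter state followed by its keys, and Bob narrows down each key by using one state that contains it and one that does not. The idea of randomizing the history so that different states become comparable is also theirs. What we add is the queue workload, the use of all of Bob's intermediate states, and the count in Lemma~\ref{lem:runs}. Candidate sets that shrink linearly as keys are revealed also appear in the lower bound of Hu et al.~\cite{HKLZ26} for value-dynamic retrieval, where they arise from a random ordering of the keys. Naor and Yogev~\cite{NY13} studied filters over a sliding window, but their data structure is not told which key expires, so their lower bounds concern a different problem.

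Section~\ref{sec:preliminaries} fixes the model, and Section~\ref{sec:proof} contains the whole proof.

\section{Preliminaries}
\label{sec:preliminaries}

We use the model of \cite{KLZ25}, and write $u=|U|$. The data structure has $\hfilter$ bits of memory, whose contents we call its \defn{state}. It can also read an infinite random tape $R$ at no cost. Each operation is a deterministic function of its argument, the state, and $R$. Running time is unrestricted.

\begin{definition}[Dynamic filters]
A dynamic filter with capacity $n$ and false-positive rate $\eps$ starts with $S=\varnothing$. It supports the \defn{updates} $\texttt{Insert}(x)$, which is legal if $x\notin S$ and $|S|<n$, and $\texttt{Delete}(x)$, which is legal if $x\in S$. The \defn{accepted set} of a state consists of the keys $y\in U$ for which $\texttt{Query}(y)$ would return \texttt{true} in that state. After any fixed sequence of legal updates, of a length that the filter supports:
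\begin{itemize}
  \item every $y\in S$ is in the accepted set;
  \item every fixed $y\notin S$ is in the accepted set with probability at most $\eps$ over $R$.
\end{itemize}
\end{definition}

We write $H(\cdot\mid\cdot)$ for conditional Shannon entropy. Besides the chain rule, we need only the following form of Gibbs' inequality (see, e.g., \cite{CT06}).

\begin{fact}
\label{fact:gibbs}
Let $x$ be a random element of $U$, and let $w\colon U\to[0,\infty)$ be a function determined by a random variable $V$, such that $w(x)>0$ always. Let $W=\sum_{y\in U}w(y)$. Then
\[
  H(x\mid V)\le\log\E[W]-\E[\log w(x)].
\]
\end{fact}
\begin{proof}
Let $p$ be the conditional distribution of $x$ given $V$. By Jensen's inequality,
\[
  H(x\mid V)+\E[\log w(x)]
  =\E\left[\log\frac{w(x)}{p(x)}\right]
  \le\log\E\left[\frac{w(x)}{p(x)}\right]
  \le\log\E[W].\qedhere
\]
\end{proof}

\section{The Lower Bound}
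\label{sec:proof}

We prove the following non-asymptotic statement.

\begin{proposition}
\label{prop:explicit}
Let $\eps\in(0,1)$, and let $T$ be an integer with $2n<T<u$. Every dynamic filter with capacity $n$ and false-positive rate $\eps$ that supports $2T$ updates satisfies
\[
  \hfilter\ge n\log\eps^{-1}+(1-\eps)\log\frac{n^n}{n!}
  -n\log\frac{1+n/(\eps u)}{(1-T/u)(1-2n/T)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:explicit}]
Suppose that the filter supports $f(n)=\omega(n)$ updates, and take $T=\lfloor\min\{f(n)/2,\sqrt{nu}\}\rfloor$. Since $u=\omega(n/\eps)$, the ratios $n/(\eps u)$, $T/u$, and $n/T$ all tend to $0$. The last term in the proposition is therefore $o(n)$. Stirling's formula gives $\log(n^n/n!)=n\log e-O(\log n)$, which proves \eqref{eq:all-eps}. When $\eps=o(1)$, this is the bound in the theorem.
\end{proof}

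\subsection{Proof Intuition for Proposition~\ref{prop:explicit}}

Feed the filter a long stream of random keys $x_1,x_2,\ldots$, always keeping the latest $n$. Let $A_s$ be the accepted set at time $s$, so that $|A_s|$ is at most about $\eps u$ on average. At a random time $t$, Alice sends Bob the state. She then sends the $n$ keys that it holds, oldest first. Bob knows the rest of the stream, both past and future.

Suppose that $m$ keys remain, so that the next one to be sent is $x_{t-m+1}$. Bob can replay the stream from the start up to time $t-m$. He can also run Alice's state forward for $n-m$ steps, because he knows the keys that those steps delete. The next key is present throughout the forward run, and it has not yet been inserted at time $t-m$. So, with probability at least $1-\eps$, it lies in
\[
  C=(A_t\cap A_{t+1}\cap\cdots\cap A_{t+n-m})\setminus A_{t-m}.
\]

To estimate $|C|$, fix a key $y$ and a maximal interval of $L$ consecutive times at which $y$ is accepted. If $t$ is in this interval and $y\in C$, then $t$ is among the first $m$ times of the interval and not among its last $n-m$. The number of such $t$ is either zero or at most
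\[
  \min\{m,\;L-(n-m)\}\le\frac mn\,L.
\]
Hence, averaged over $t$, the set $C$ has at most about $(m/n)\eps u$ elements, however the filter behaves. Alice saves $\log\eps^{-1}+\log(n/m)$ bits on this key. Over all $m$, she saves $n\log\eps^{-1}+\log(n^n/n!)$ bits, and the state must be long enough to pay for this.

The formal proof also accounts for the event that the next key lies in $A_{t-m}$. It does so by giving the keys of $C$ weight $n/m$, and the other keys of the intersection weight $1$.

\subsection{Formal Proof of Proposition~\ref{prop:explicit}}

\paragraph{The queue workload.}
Let $(x_1,\ldots,x_T)$ be a uniformly random sequence of distinct keys, independent of $R$. Starting from the empty filter, perform steps $s=1,\ldots,T$:
\begin{center}
  in step $s$, delete $x_{s-n}$ if $s>n$, and then insert $x_s$.
\end{center}
This is a legal sequence of fewer than $2T$ updates. Let $F_s$ be the state after step $s$, and let $A_s$ be its accepted set. The true set after step $s$ consists of the keys $x_i$ with $s-n<i\le s$. Conditioning on the keys and applying the false-positive guarantee, we get
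\begin{equation}
\label{eq:fp}
  \E[|A_s|]\le n+\eps u\quad(1\le s\le T),
  \qquad
  \Pr[x_{s+1}\in A_s]\le\eps\quad(1\le s<T).
\end{equation}

\paragraph{Revealing the keys one at a time.}
Choose $t$ uniformly from $\{n+1,\ldots,T-n\}$, independently of the keys and of $R$. Let $X=(x_{t-n+1},\ldots,x_t)$. Let $Z$ consist of $R$, $t$, and all the $x_i$ with $i\notin(t-n,t]$. Given $Z$, the sequence $X$ is uniform among the sequences of $n$ distinct keys from a set of size $u-T+n$. Thus $H(X\mid Z)\ge n\log(u-T)$.

For $1\le m\le n$, let
\[
  V_m=\bigl(R,\;t,\;F_t,\;(x_i)_{i\notin(t-m,\,t]}\bigr).
\]
This is what Bob knows when $m$ keys remain. Since $F_t$ takes at most $2^{\hfilter}$ values, the chain rule gives
\begin{equation}
\label{eq:chain}
  n\log(u-T)\le H(X\mid Z)
  \le\hfilter+H(X\mid Z,F_t)
  =\hfilter+\sum_{m=1}^nH(x_{t-m+1}\mid V_m).
\end{equation}

\paragraph{The cost of one key.}
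Fix $m\in\{1,\ldots,n\}$. For each time $\tau\in\{n+1,\ldots,T-n\}$ and each key $y\in U$, define the \defn{weight}
\[
  w_\tau(y)=
  \begin{cases}
    0   &\text{if } y\notin A_\tau\cap A_{\tau+1}\cap\cdots\cap A_{\tau+n-m},\\
    1   &\text{if $y$ is in this intersection and } y\in A_{\tau-m},\\
    n/m &\text{if $y$ is in this intersection and } y\notin A_{\tau-m}.
  \end{cases}
\]
All the times in this definition lie in $\{1,\ldots,T\}$.

\begin{claim}
\label{clm:weights}
The function $w_t$ is determined by $V_m$. Moreover, $w_t(x_{t-m+1})\ge1$ always, and $w_t(x_{t-m+1})=n/m$ with probability at least $1-\eps$.
\end{claim}
\begin{proof}
The set $A_{t-m}$ is determined by $R$ and $x_1,\ldots,x_{t-m}$. A step $s$ with $t<s\le t+n-m$ deletes $x_{s-n}$, where $s-n\le t-m$, and inserts $x_s$, where $s>t$. Both keys are part of $V_m$. Starting from $F_t$, we can therefore compute $A_t,\ldots,A_{t+n-m}$ from $V_m$, and hence also $w_t$.

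The key $x_{t-m+1}$ is in the true set at all times from $t-m+1$ to $t-m+n$, so it belongs to $A_t\cap\cdots\cap A_{t+n-m}$. By \eqref{eq:fp} and the independence of $t$, it belongs to $A_{t-m}$ with probability at most $\eps$.
\end{proof}

The next lemma, proved in Section~\ref{sec:runs}, says that the total weight of a key is at most the number of times at which it is accepted.

\begin{lemma}
\label{lem:runs}
For all sets $A_1,\ldots,A_T\subseteq U$ and every $y\in U$,
\[
  \sum_{\tau=n+1}^{T-n}w_\tau(y)\le\bigl|\{s\in\{1,\ldots,T\}:y\in A_s\}\bigr|.
\]
\end{lemma}

Sum the lemma over $y$ and take expectations. Since $t$ is uniform and independent of $A_1,\ldots,A_T$, we obtain from \eqref{eq:fp} that
\[
  \E\Bigl[\sum_{y\in U}w_t(y)\Bigr]
  \le\frac1{T-2n}\sum_{s=1}^T\E[|A_s|]
  \le\frac{n+\eps u}{1-2n/T}.
\]
Fact~\ref{fact:gibbs} and Claim~\ref{clm:weights} now give
\begin{equation}
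\label{eq:one-key}
  H(x_{t-m+1}\mid V_m)\le\log\frac{n+\eps u}{1-2n/T}-(1-\eps)\log\frac nm.
\end{equation}

\paragraph{Summing over the keys.}
Substituting \eqref{eq:one-key} into \eqref{eq:chain} for $m=1,\ldots,n$, we get
\[
  \hfilter\ge n\log\frac{(u-T)(1-2n/T)}{n+\eps u}+(1-\eps)\log\frac{n^n}{n!}.
\]
This is Proposition~\ref{prop:explicit}, since $u-T=u(1-T/u)$ and $n+\eps u=\eps u\,(1+n/(\eps u))$. \qed

\subsection{Proof of Lemma~\ref{lem:runs}}
\label{sec:runs}

Split $\{s:y\in A_s\}$ into maximal intervals of consecutive integers. Every $\tau$ with $w_\tau(y)>0$ lies in one of them. So it suffices to show that the times in such an interval $I$ carry total weight at most $|I|$. We may assume that some $\tau\in I$ has positive weight.

If $\tau\in I$ has positive weight, then $\tau+n-m\in I$, so there are at most $|I|-(n-m)$ such times. If its weight exceeds $1$, then $\tau-m\notin I$, so $\tau$ is one of the first $m$ times of $I$, and the excess is $n/m-1$. The total weight is therefore at most
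\[
  \bigl(|I|-(n-m)\bigr)+m\Bigl(\frac nm-1\Bigr)=|I|. \tag*{\qedsymbol}
\]

\section{Open Questions}

Two quantitative questions remain.

\paragraph{Constant error rates.}
For fixed $\eps$, the bounds \eqref{eq:upper} and \eqref{eq:all-eps} place the optimal space within $\eps n\log e+o(n)$ bits of $n\log\eps^{-1}+n\log e$. Entropy coding of the fingerprints improves the upper bound if the space guarantee need only hold with high probability \cite{BHK26}. The exact linear term, which was asked for in \cite{KLZ25}, is not determined by our argument.

\paragraph{Short update sequences.}
Let $\eps=o(1)$ and $u=\omega(n/\eps)$. With insertions alone, $n\log\eps^{-1}+o(n)$ bits suffice \cite{KW24}. With $cn$ updates, for a large constant $c$, Proposition~\ref{prop:explicit} already forces an additional $(\log e-O(1/c))n-o(n)$ bits. What is the optimal linear term as a function of $c$?

\end{document}
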